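\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\hL}{\widehat L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Apollonian packings and their tangency graphs in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baragar showed that, up to dimension eight, his generalization of the Apollonian packing is an integral packing in which each hypersphere lies in a full cluster of mutually tangent hyperspheres. We determine in which dimensions this theorem admits three natural strengthenings. In every dimension there is such a packing in which each cluster extends to a full one and all ordered clusters of a given size are equivalent. One with a connected tangency graph exists exactly in dimensions $2,3,4,5,6,8,9$, and there are exactly seven of these in which each tangent pair lies in a full cluster. A Kleinian one in which each tangent pair lies in a full cluster exists exactly in dimensions up to nine.
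\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bar18}, Baragar defined for each $N\geq 2$ a configuration $\A_\rho$ of hyperspheres in $\R^N$, where $\rho=N+2$. For $N=2$ and $3$ it is the classical Apollonian circle or sphere packing. Let us call a set of mutually tangent hyperspheres a {\it cluster}, and call it {\it full} if it has $N+2$ members, the largest number possible. Baragar proved, for $N\leq 6$ in \cite{Bar18} and for $N=7$ and $8$ in \cite{Bar22}, that $\A_\rho$ has the following properties:
\begin{itemize}
\item[(a)] Any two hyperspheres are disjoint or tangent.
\item[(b)] The configuration is dense in $\R^N$.
\item[(c)] There is a full cluster.
\item[(d)] Each hypersphere lies in a full cluster.
\item[(e)] Whenever the curvatures in one full cluster are integers, all curvatures are integers.
\end{itemize}
In this paper, an {\it Apollonian packing} is any configuration with these five properties. The two classical packings have several more:
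\begin{itemize}
\item[(d$'$)] Each tangent pair lies in a full cluster.
\item[(d$''$)] Each cluster lies in a full cluster, and each bijection between two clusters is induced by a M\"obius symmetry of the configuration.
\item[(f)] The tangency graph is connected.
\item[(g)] The packing is Kleinian: the union of its open balls is the domain of discontinuity of a geometrically finite group.
\end{itemize}
Our main result says exactly when these can be added to Baragar's theorem.

\begin{theorem}\label{main}
Let $N\geq 2$.
\begin{enumerate}[\rm (1)]
\item For every $N$, there is an Apollonian packing in $\R^N$ with Property {\rm (d$''$)}.
\item There is an Apollonian packing with Property {\rm (f)} if and only if
\[
N\in\{2,3,4,5,6,8,9\}.
\]
For each such $N$, exactly one has both {\rm (f)} and {\rm (d$'$)}. It has {\rm (d$''$)} if and only if $N\leq 6$.
\item There is an Apollonian packing with {\rm (g)} and {\rm (d$'$)} if and only if $N\leq 9$. For $N\neq 7$ it is unique and is the packing in {\rm (2)}. There is one with {\rm (g)} and {\rm (d$''$)} if and only if $N\leq 7$.
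\item For every $N$, Baragar's configuration $\A_\rho$ is an Apollonian packing with {\rm (g)}. It has {\rm (f)} if and only if $N\leq 6$. It has {\rm (d$''$)} for $N\leq 7$ and fails {\rm (d$'$)} for $N\geq 8$.
\end{enumerate}
\end{theorem}

Thus the seven-dimensional packing of \cite{Bar22} has the strongest form of (d) but is disconnected, as is every Apollonian packing in that dimension. The eight-dimensional packing has neither (d$'$) nor (f), though another packing in $\R^8$ has both.

The seven packings singled out in (2) are known. Five of them are $\A_4,\dots,\A_8$. The other two were found by Maxwell \cite{Max82} and shown by Baragar to contain full clusters \cite{Bar23}. What we add is that the list is complete. Kapovich and Kontorovich \cite{KK23} constructed integral Kleinian packings in all dimensions, with no conditions on tangencies. The closest precedent for (2) is Stange's theorem that a Schmidt arrangement is connected exactly when its ring of integers is Euclidean \cite{Sta18}; Sheydvasser studied the analogous question in $\R^3$ \cite{She19}. Tangency graphs of Maxwell's packings are described by Chen and Labb\'e \cite{CL15}.

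A few conventions need to be fixed. Each hypersphere comes with a side, which is an open ball in $\R^N\cup\{\infty\}$. Property (a) says that these balls are disjoint, and (b) that their union is dense. Curvature is the signed inverse of the radius. A {\it perspective} of a configuration is a M\"obius image of it. As in Baragar's theorem, (e) is required in every perspective. Uniqueness is up to a change of perspective.

Extending (a) through (e) to all $N$ is the easy step (Section \ref{sAll}). It uses a parity argument from \cite{Bar22} and a theorem of Nikulin. We also show there that (e) confines a connected packing to one explicit lattice. Section \ref{sCox} turns connectedness into a covering problem, which is solved in Sections \ref{sLow} and \ref{sRest}. Theorem \ref{main} follows in Sections \ref{sClass} and \ref{sClusters}. In Section \ref{sAside} we replace (e) by a symmetry condition and prove that connectedness still forces $N\leq 81$. We do not expect that last bound to be sharp.

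\section{Background}

\subsection{Hyperspheres in Lorentz space}
We use the model of \cite{Bar18,Bar22}. Let $\circ$ be the Lorentz product on $\R^{\rho-1,1}$, let $\cH$ be one sheet of $x\circ x=-1$, and let $\cC$ be the closed cone over $\cH$. The sphere $\partial\cH$ is the set of isotropic rays in $\cC$. A vector $x$ with $x\circ x=1$ represents a plane $H_x\subset\cH$, and also the hypersphere whose side is
\[
B_x=\{\xi\in\partial\cH: x\circ\xi>0\}.
\]
For $y\neq -x$, the balls $B_x$ and $B_y$ are disjoint if and only if $x+y\in\cC$, and then $x\circ y\leq -1$. Equality means that they are tangent, at the point $x+y$. A perspective is given by a nonzero isotropic $E\in\cC$, and in it $x$ has curvature $-x\circ E$.

We write $R_v$ for reflection in $v^\perp$. For a tangent pair $x,y$, the vector $y-x$ has norm $4$ and $R_{y-x}$ exchanges $x$ and $y$. We call it the {\it transposition} of the pair.

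All full clusters are M\"obius equivalent. We fix one, $e_1,\dots,e_\rho$, and assume that every packing under discussion contains it. Put $e=e_1$ and $D=e_1+\dots+e_\rho$, so that $D\circ e_i=-N$. Inverting the Gram matrix of the $e_i$ gives, for any vector $x$,
\begin{equation}\label{descartes}
2\,x\circ x=\sum_i k_i^2-\frac1N\Big(\sum_i k_i\Big)^2,\qquad k_i=-x\circ e_i.
\end{equation}
For isotropic $x$ this is the generalized Descartes theorem.

\subsection{Lattices and groups}\label{ssFacts}
We write $U$ for the even unimodular plane, $\mathsf A_n$, $\mathsf E_7$, $\mathsf E_8$ for the root lattices, and $\cO^+(M)$ for the group of isometries of a Lorentzian lattice $M$ that preserve each sheet of the hyperboloid. We use the following known results.
\begin{enumerate}[(i)]
\item An even indefinite lattice of rank at least $3$ with cyclic discriminant group is determined by its signature and discriminant quadratic form \cite[Corollary 1.13.3]{Nik80}.
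\item The squared covering radii of $\mathsf A_1,\dots,\mathsf A_6,\mathsf E_7,\mathsf E_8$ are
\[
\tfrac12,\ \tfrac23,\ 1,\ \tfrac65,\ \tfrac32,\ \tfrac{12}7,\ \tfrac32,\ 1.
\]
There is a positive definite unimodular lattice of rank $17$ with no vector of norm $1$ \cite[Chapters 4 and 16]{CS99}.
\item If $M$ has a rational form of signature $(n,1)$ with $n\geq2$, then $\cO^+(M)$ has finite covolume \cite{BH62}. Each rational isotropic line is fixed by a parabolic element.
\item If a group is geometrically finite, then an $\epsilon$-neighborhood of its convex core has finite volume, and the stabilizer of each parabolic fixed point acts cocompactly on the rest of the limit set. Conversely, a virtually torsion free discrete group with the first of these properties is geometrically finite \cite{Bow93}.
\item For a discrete group generated by reflections, the reflections in the walls of a chamber form a Coxeter system, possibly of infinite rank. Two walls either meet at an angle $\pi/r$ with $r$ an integer, or do not meet \cite[Chapter 5]{VS93}.
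\end{enumerate}

\subsection{The formal definition}
Let $\Lambda=\Z e_1\oplus\dots\oplus\Z e_\rho$, and introduce the rescaled product
\[
(y,y')=\tfrac12\,y\circ y'.
\]
Then $\Lambda=\Z e\oplus L$, where $L=\Lambda\cap e^\perp$ has the basis $E_i=e+e_i$ for $2\leq i\leq\rho$. We always equip $L$ and its overlattices with the rescaled product. We have $(E_i,E_i)=0$ and $(E_i,E_j)=-1$ for $i\neq j$. Hence $L=U\oplus\mathsf A_{N-1}$, where $U$ is spanned by $E_2,E_3$, and $\mathsf A_{N-1}$ by the vectors $E_i-E_2-E_3$ with $i\geq4$. The group $L^*/L$ is cyclic of order $N$, with generator
\[
w=\frac1N\sum_{i\geq 2}E_i=e+\frac DN,\qquad (w,w)=-\frac{N+1}N .
\]
The even overlattices of $L$ are therefore the lattices $L_m=L+\Z(N/m)w$, where $d=N/m^2$ is an integer and $d(N+1)$ is even. The letters $m$ and $d$ will always have this meaning. We write $L_m=U\oplus T_m$, where $T_m$ contains $\mathsf A_{N-1}$ with index $m$.

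\begin{lemma}\label{lPair}
If $y,y'\in L^*$, $(y,y)\in2\Z$, and $2(y',y')\in\Z$, then $(y,y')\in\Z$.
\end{lemma}

\begin{proof}
The hypotheses and the conclusion depend only on classes modulo $L$, so we may take $y$ and $y'$ to be multiples of $w$. Then the rational number $(y,y')$ has the integer square $(y,y)(y',y')$.
\end{proof}

Thus $\hL=\{y\in L^*:(y,y)\in2\Z\}$ is a lattice, and it is the largest of the $L_m$. A hat will always refer to this choice of $m$. For $N\leq7$ we have $\hL=L$. For $N=8$ and $9$ we have $m=2$ and $3$, with $\widehat T=\mathsf E_7$ and $\mathsf E_8$.

Put
\[
\Lambda_m=\Z e\oplus L_m=\Lambda+\Z\,D/m,\qquad \cS_m=\{x\in\Lambda_m:x\circ x=1\}.
\]
If $x=ae+y\in\cS_m$, then $1=a^2+2(y,y)$, so $a$ is odd. It follows that $x\circ x'$ is odd for all $x,x'\in\cS_m$. The planes $H_x$, which form a locally finite family, therefore do not cross. By \eqref{descartes}, since the $k_i$ are odd,
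\[
(x\circ D)^2=N\Big(\sum_i k_i^2-2\Big)\geq N^2.
\]
So no plane is closer to $D$ than the $H_{e_i}$. Let $\cK_m$ be the closed chamber cut out by the planes that contains the point given by $D$. Let $\A^m_\rho$ be the set of $x\in\cS_m$ such that $H_x$ is a face of $\cK_m$ and $x\circ D<0$. It contains the $e_i$, and $\A^1_\rho$ is Baragar's configuration $\A_\rho$.

Because the planes do not cross, $\cK_m$ is determined by any one member of $\A^m_\rho$. Hence an element of $\cO^+(\Lambda_m)$ that sends one member of $\A_\rho^m$ to another lies in the stabilizer $\Gamma_m$ of $\A^m_\rho$. In particular $\cO^+(L_m)\subset\Gamma_m$.

\section{The Apollonian packings in all dimensions}\label{sAll}

\begin{lemma}\label{lTrans}
The group $\Gamma_m$ is transitive on $\A^m_\rho$.
\end{lemma}

\begin{proof}
Let $x\in\A_\rho^m$ and write $\Lambda_m=\Z x\oplus L'$ orthogonally. For $z\in\Lambda_m$ we have $z\circ x\equiv z\circ e\pmod2$. Therefore
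\[
M:=2\Z e\oplus L_m=2\Z x\oplus L'.
\]
With the rescaled product, $M$ is even, so $L'$ is even. The discriminant forms of $L_m$ and $L'$ are the orthogonal complements in $M^*/M$ of the classes of $e$ and $x$, and these classes are equal. By (i), $L'\cong L_m$. So some isometry of $\Lambda_m$ sends $e$ to $x$. Changing its sign on $L_m$ if necessary, we may assume that it preserves $\cH$.
\end{proof}

\begin{lemma}\label{lNbr}
The members of $\A_\rho^m$ tangent to $e$ are the vectors $E-e$, where $E\in L_m\cap\cC$ is primitive and isotropic. The transposition of any tangent pair of $\A^m_\rho$ lies in $\Gamma_m$.
\end{lemma}

\begin{proof}
Put such an $E$ at infinity in the upper half-space model. If $x=ae+y\in\cS_m$ and $x\circ E=0$, then $(y,y)\geq0$, so $a=\pm1$ and $y\in\Z E$. The vertical planes are thus the equally spaced planes $H_{jE-e}$, $j\in\Z$. All other planes have radius at most $1/2$. So the upper part of the slab between $H_e$ and $H_{E-e}$ lies in one chamber, which is $\cK_m$, and $E-e\in\A^m_\rho$.

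Conversely, if $f\in\A^m_\rho$ is tangent to $e$, then $e+f$ is a positive multiple of such an $E$. The balls $B_f$ and $B_{E-e}$ overlap, so $f=E-e$.

The vector $E-2e$ has even product with all of $\Lambda_m$, so $R_{E-2e}\in\cO^+(\Lambda_m)$. It sends $e$ to $E-e$, so it lies in $\Gamma_m$. Lemma \ref{lTrans} handles the other pairs.
\end{proof}

In particular, the members of $\A^m_\rho$ tangent to both $e_1$ and $e_2$ are the vectors $P_\lambda-e$ with $\lambda\in T_m$, where
\begin{equation}\label{layer}
P_\lambda=E_3+\lambda+\tfrac12(\lambda,\lambda)E_2,\qquad (P_\lambda,P_{\lambda'})=-\tfrac12(\lambda-\lambda',\lambda-\lambda').
\end{equation}
Two of them are tangent exactly when $\lambda-\lambda'$ is a root, that is, has norm $2$.

The next lemma gives Property (e) together with a converse.

\begin{lemma}\label{lE}\leavevmode
\begin{enumerate}[\rm (1)]
\item The set $\hS$ consists of all real $x$ with $x\circ x=1$ for which every $x\circ e_i$ is an odd integer.
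\item Every configuration contained in $\hS$ has Property {\rm (e)}.
\item If $\cP$ is an Apollonian packing, then $\cP\subset\Z e\oplus L^*$. Any member of $\cP$ tangent to a member of $\hS$ lies in $\hS$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the perspective $\frac12(e_i+e_j)$, our cluster has curvatures $0,0,1,\dots,1$, and $x=\sum x_le_l$ has curvature $\sum_{l\neq i,j}x_l$. Suppose this is an integer for all $i\neq j$. Then the $x_l$ are congruent modulo $\Z$ and $Nx_1\in\Z$, so
\[
x\in\Lambda+\Z\,D/N=\Z e\oplus L^*.
\]
This applies to every $x\in\cP$ in (3), and to every $x$ with all $x\circ e_i$ odd.

Write such an $x$ as $ae+y$, so that $2(y,y)=1-a^2$. If $a$ is odd, then $(y,y)$ is even and $x\in\hS$. This proves (1). If $x'\in\hS$, then $x\circ x'\equiv a\pmod 2$ by Lemma \ref{lPair}. Tangency to $x'$ therefore forces $a$ to be odd, which proves (3).

By (1), $\hS$ is contained in the corresponding set built from any full cluster in $\hS$. So for (2) it is enough to consider our fixed cluster. Suppose its curvatures $k_i$ in a perspective $E$ are integers. By \eqref{descartes}, $N$ divides $(\sum k_i)^2$, so $m$ divides $\sum k_i=-D\circ E$. Hence $E$ has integer product with all of $\Lambda+\Z\,D/m$.
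\end{proof}

\begin{theorem}\label{tAll}
For all $N$ and $m$, the configuration $\A^m_\rho$ has Properties {\rm (a)} through {\rm (e)}, and {\rm (g)}. Moreover, each nonempty open subset of $\partial\cH$ contains the closure of a ball $B_z$ with $z\in\cS_m$.
\end{theorem}

\begin{proof}
We have already seen (a) and (c). Lemmas \ref{lTrans} and \ref{lE} give (d) and (e).

By (iii), a nonempty open set contains the attracting fixed point of a loxodromic $\gamma\in\cO^+(\Lambda_m)$. The repelling fixed point lies outside the closure of some $B_{e_i}$, and we take $z=\gamma^ne_i$ with $n$ large. This proves the last statement. It also proves (b), since the half-space over a ball missed by $\A^m_\rho$ would lie in $\cK_m$ and have a plane $H_z$ in its interior.

The stabilizer in $\Gamma_m$ of a face has finite covolume on that face, so the limit set of $\Gamma_m$ contains every hypersphere of $\A^m_\rho$. By (b), and since $\cK_m$ is invariant, the limit set is the complement of the open balls. The quotient $\cK_m/\Gamma_m$ has finite volume by (iii), and its boundary has finite area by Lemma \ref{lTrans}. So its $\epsilon$-neighborhood has finite volume. As a subgroup of an arithmetic group, $\Gamma_m$ is virtually torsion free, and (g) follows from (iv).
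\end{proof}

\section{Transpositions and Coxeter groups}\label{sCox}

A chain of tangent hyperspheres could in principle wander far before it returns to a given region. The following lemma shows that, when transpositions are symmetries, the immediate neighbors of $e$ already decide which regions can be reached. The proof treats $e$ as a dominant weight, as in \cite{Max82,CL15}. No integrality is assumed.

\begin{lemma}\label{lCox}
Let $X$ be a configuration with Property {\rm (a)} that contains $e_1,\dots,e_\rho$. Let $\cG$ be a connected graph on $X$ whose edges are tangent pairs and include all pairs $e_i,e_j$. Suppose that the transposition of each edge preserves $X$ and $\cG$, and let $W$ be the group these transpositions generate.
\begin{enumerate}[\rm (1)]
\item The group $W$ is discrete. It has a closed chamber $\Pi$ whose walls through $D$ are given by $v_j=e_{j+1}-e_j$, $1\leq j<\rho$. The outward normal $\beta$ of any wall, scaled so that $\beta\circ\beta=4$, satisfies $\beta\circ e\in\{0,-2\}$.
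\item Every tangent pair in $X$ is an edge of $\cG$.
\item Let $p\in\cC$. Suppose that $p\circ\beta\leq0$ for all walls $\beta$, or that $p\circ f\leq p\circ e$ for all $f\in X$ tangent to $e$. Then $p\circ x\leq p\circ e$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $X$ is closed, discrete, and spans $\R^{\rho-1,1}$, so $W$ is discrete. Since $\cG$ is connected, $W$ is transitive on $X$. Any $x\in X$ other than the $e_i$ has $x\circ D\leq-\rho<e_i\circ D$. The stabilizer of $D$ is therefore the symmetric group on the $e_i$.

Choose $o\in\cH$ close to the point given by $D$, on no mirror, with $o\circ e_1>\dots>o\circ e_\rho$. Then $o\circ x\leq o\circ e$ for all $x\in X$. Let $\Pi$ be the chamber containing $o$. Its walls through $D$ are the $v_j$.

Call a vector $\beta$ of norm $4$ a positive root if $R_\beta\in W$ and $\beta\circ o<0$. We have $R_\beta e=e-\frac12(\beta\circ e)\beta$, so the inequality $o\circ R_\beta e\leq o\circ e$ gives $\beta\circ e\leq0$. If $\beta\circ e\neq0$, then $e\circ R_\beta e\leq-1$ gives $\beta\circ e\leq-2$.

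Given $x\in X$, take a shortest word $R_{\beta_l}\cdots R_{\beta_1}$ in the wall reflections that sends $e$ to $x$. The word is reduced, so each $\gamma_j=R_{\beta_1}\cdots R_{\beta_{j-1}}\beta_j$ is a positive root. Applying the reflections one at a time gives
\begin{equation}\label{telescope}
x-e=\sum_j c_j\beta_j,\qquad c_j=-\tfrac12\,\gamma_j\circ e>0,
\end{equation}
where $c_j\neq0$ because the word is shortest. This proves the first case of (3).

Suppose that $x$ is tangent to $e$. Then $\sum c_j\,\beta_j\circ e=-2$. No term is positive, and the first is $-\frac12(\beta_1\circ e)^2\leq-2$. Hence $\beta_1\circ e=-2$, and $\beta_j\circ e=0$ for $j\geq2$. That is,
\begin{equation}\label{nbr}
x=g(e+\beta_1),\qquad g\in W_e,
\end{equation}
where $W_e$ is generated by the reflections in the walls orthogonal to $e$.

Let $W'$ be generated by $W_e$ and the reflections in those walls $\beta$ for which $\{e,e+\beta\}$ is an edge. If $\{e,x\}$ is an edge, then by \eqref{nbr} so is $\{e,e+\beta_1\}$, and the transposition of $e,x$ is $gR_{\beta_1}g^{-1}\in W'$. By induction along paths in $\cG$, the group $W'$ contains the transposition of every edge, so $W'=W$. No proper subset of a Coxeter system generates the group. Hence every wall $\beta$ is orthogonal to $e$ or has $\{e,e+\beta\}$ as an edge. This completes (1), and (2) now follows from \eqref{nbr}.

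In the second case of (3), the vector $p+\epsilon D$ also satisfies the hypothesis, so by continuity we may assume that $p\in\cH$. The hypothesis and the conclusion are invariant under $W_e$. We may therefore also assume that $p\circ\beta\leq0$ for the walls orthogonal to $e$. The other walls have the form $f-e$ with $f$ tangent to $e$, so $p\circ\beta\leq0$ for them too. We are now in the first case.
\end{proof}

\section{The cases $N\leq9$}\label{sLow}

Here we use the classical descent by covering radius.

\begin{lemma}\label{lDescent}
Let $\mu$ be the squared covering radius of $T_m$, and let $y\in L_m\cap\cC$. There is an $E\in\cO^+(L_m)E_2$ with
\[
(2-\mu)(y,E)^2\leq-(y,y).
\]
\end{lemma}

\begin{proof}
Choose $E$ in the orbit to minimize the nonnegative integer $\alpha=-(y,E)$. We may assume that $E=E_2$ and $\alpha>0$. Write $y=\alpha(E_3+z)+\alpha'E_2$ with $z\in T_m\otimes\R$. Each $P_\lambda$ lies in the orbit, being the reflection of $E_2$ in the root $P_\lambda-E_2$. Hence
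\[
\alpha\leq-(y,P_\lambda)=\frac\alpha2(z-\lambda,z-\lambda)-\frac{(y,y)}{2\alpha}.
\]
Take $\lambda$ closest to $z$.
\end{proof}

\begin{theorem}\label{tLow}
For $N\leq9$, the packing $\hA_\rho$ has Property {\rm (d$'$)}. If also $N\neq7$, it has Property {\rm (f)}.
\end{theorem}

\begin{proof}
By (ii), $\mu<2$. If $y\in\hL\cap\cC$ is primitive and isotropic, then Lemma \ref{lDescent} gives $(y,E)=0$, so $y=E$. By Lemmas \ref{lTrans} and \ref{lNbr}, every tangent pair is then equivalent to $e_1,e_2$. This gives (d$'$).

For $N\neq7$ we have $\mu\leq3/2$. We show that distinct $x,x'\in\hA_\rho$ are joined by a path, by induction on $a=-x\circ x'$. We may assume that $x'=e$ and $a>1$. The vector $y=x+ae$ is the projection of $x+e\in\cC$ to $e^\perp$. So $y\in\hL\cap\cC$, and $(y,y)=(1-a^2)/2$. The lemma gives an $E$ with $(y,E)^2\leq a^2-1$. Then $f=E-e$ is tangent to $e$, and
\[
-x\circ f=-a-2(y,E)<a .
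\]
Either $x=f$, or $x$ is joined to $f$ by induction.
\end{proof}

\begin{remark}
By \eqref{layer}, the strip versions of $\hA_{10}$ and $\hA_{11}$ have a layer of equal hyperspheres centered on $\mathsf E_7$ and $\mathsf E_8$. They are the packings in eight and nine dimensions of \cite{Bar23}.
\end{remark}

\section{The remaining cases}\label{sRest}

\begin{theorem}\label{tHole}
Suppose that $(N,m)$ is not one of
\[
(2,1),\ (3,1),\ (4,1),\ (5,1),\ (6,1),\ (8,2),\ (9,3).
\]
Then the component $X$ of $e$ in the tangency graph of $\A^m_\rho$ is not dense. In particular, $\A^m_\rho$ is disconnected.
\end{theorem}

\begin{proof}
We first show that it is enough to find $y\in L_m\otimes\R$ with $(y,y)<0$ and
\begin{equation}\label{far}
(y,E)^2>-2(y,y)\qquad\text{for all nonzero isotropic }E\in L_m.
\end{equation}
Scale such a $y$ to lie in $\cH$. Then $(y,y)=-1/2$, and $(y,E)<-1$ for all nonzero isotropic $E\in L_m\cap\cC$. The vector $\xi=y-e\in\cC$ is isotropic, and
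\[
\xi\circ(E-e)=2(y,E)+1<-1=\xi\circ e.
\]
By Lemmas \ref{lNbr} and \ref{lCox}(3), $\xi$ lies in no ball of $X$. Only finitely many isotropic $E\in L_m$ satisfy $|(y',E)|\leq1$ for some $y'$ in a given compact subset of $H_e$, so \eqref{far} persists near $y$. The map $y\mapsto y-e$ is a homeomorphism from $H_e$ to $B_{-e}$. Hence $X$ misses an open set.

We now find $y$. The group $L_m^*/L_m$ is cyclic of order $d$ and is generated by $mw$. The class of $jmw$ has norm
\[
q(j)=-j^2m^2-j^2/d\pmod 2.
\]

{\it Case 1: $m$ is even and $d\geq4$, or $m$ is odd and $d\geq7$.} If $m$ is even, then $q(1)\equiv-1/d$. If $m$ is odd and $d\geq9$, then $q(2)\equiv-4/d$. If $m$ is odd and $d=7$ or $8$, then $q(3)\equiv-2/7$ or $-1/8$. Each of these values lies in $(-1/2,0)$. Take a representative of the class in $T_m^*$ and add a suitable vector $E_2+nE_3$, which has norm $-2n$. This gives $y\in L_m^*$ with $-1/2<(y,y)<0$. Since $(y,E)$ is a nonzero integer, \eqref{far} holds.

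{\it Case 2: $m$ is even and $d=2$, or $m$ is odd and $d\leq6$.} (Recall that $d$ is even when $m$ is.) The discriminant form is that of $\mathsf E_7$ or of $\mathsf A_{d-1}$, respectively. By (i),
\begin{equation}\label{genus}
L_m\cong\begin{cases}U\oplus\mathsf E_8^{\,(m^2-4)/4}\oplus\mathsf E_7&\text{if $m$ is even,}\\
U\oplus\mathsf E_8^{\,d(m^2-1)/8}\oplus\mathsf A_{d-1}&\text{if $m$ is odd.}\end{cases}
\end{equation}
Fewer than two copies of $\mathsf E_8$ occur precisely for the seven excluded pairs. Thus $L_m=I\oplus T$, where $I$ is even unimodular of signature $(17,1)$, and $T$ is even and positive definite.

We use the correspondence between vectors of norm $-4$ and odd unimodular lattices (see \cite{Bor85}). Let $K$ be the lattice of rank $17$ in (ii), and let $c$ be a characteristic vector of $K$, so that $(c,c)\equiv1\pmod8$. Let $(z,z)=-1$, and let $I_0$ be the even sublattice of $K\oplus\Z z$. The lattice
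\[
I_0\cup\big(I_0+\tfrac12(c+z)\big)
\]
is even and unimodular, so we may identify it with $I$. Put $y=2z$.

Let $E=u+tz\in I$ be nonzero and isotropic, with $u\in\frac12K$. Then $(y,E)=-2t\neq0$. If $t=\pm\frac12$, then $2u\in K$ has norm $1$. If $t=\pm1$, then $u\in K$ has norm $1$. Neither is possible, so $|(y,E)|\geq3$.

Any other nonzero isotropic $E\in L_m$ has a component in $I$ of norm at most $-2$. The reverse Cauchy--Schwarz inequality gives $(y,E)^2\geq8$, and again $|(y,E)|\geq3$. Since $-2(y,y)=8$, we have \eqref{far}.
\end{proof}

\begin{remark}
For the two packings of \cite{Bar22}, the disconnection can be seen directly. Let $-g\circ e_i$ be $1$ for $i\leq6$ and $3$ for $i>6$. By \eqref{descartes}, $g\circ g$ is $3/7$ for $N=7$ and $3/4$ for $N=8$. But $g\circ x$ is odd for all $x\in\cS_1$, so the hypersphere $g^\perp$ touches no member of $\cS_1$. It is a {\it ghost sphere} in the sense of \cite{Sta18,She19}.
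\end{remark}

\begin{remark}
Formula \eqref{genus} also sharpens the integrality of these packings. Graham et al.\ \cite{GLM06} show that a full cluster with rational augmented curvature-center coordinates exists only when $N$ is an odd square or twice a square. They ask whether one with integer curvature-center coordinates exists for any $N\geq3$. In all of their dimensions, \eqref{genus} writes $\hL$ as a sum of $U$ and copies of $\mathsf A_1$, $\mathsf E_7$, $\mathsf E_8$. With the form doubled, these embed in $\Z^2$ with the form $-b\bar b$, and in $\Z$, $\Z^7$, $\Z^8$, the last two by Construction A \cite[Chapter 5]{CS99}. So there is a perspective in which every member of $\hS$ has integer curvature and integer curvature times center.
\end{remark}

\begin{theorem}\label{tCusp}
For $N\geq10$, the packing $\hA_\rho$ has a tangent pair containing $e$ that lies in no full cluster. The same holds for $\A_\rho$ when $N\geq8$.
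\end{theorem}

\begin{proof}
Suppose that $e,E-e$ lies in a full cluster $e,f_2,\dots,f_\rho$ of $\A^m_\rho$, with $f_2=E-e$. The vectors $e+f_i\in L_m$ have the same Gram matrix as the $E_i$. So the even positive definite lattice $T=(L_m\cap E^\perp)/\Z E$ contains $\mathsf A_{N-1}$ with index $m$.

Consider the roots $v_j=E_{j+1}-E_j$ for $2\leq j<\rho$, and $u=E_2+E_3-E_\rho$, all in $L$. Their Coxeter graph is the cycle $v_3,v_4,\dots,v_{\rho-1},u$ of length $N$, with $v_2$ attached to $v_3$. These roots are linearly independent.

For $N\geq10$, the roots $v_2,\dots,v_8,u,v_{\rho-1}$ form the affine graph $\widetilde{\mathsf E}_8$. Take $E$ on the line of its null vector. Then $T\supset\mathsf E_8$, so $T=\mathsf E_8\oplus T'$ with $T'\neq0$. Each root of $T$ lies in one summand, so $T$ contains no irreducible root lattice of rank $N-1$. This proves the first claim.

For $N\geq8$, the roots $v_2,\dots,v_6,u,v_{\rho-1},v_{\rho-2}$ form $\widetilde{\mathsf E}_7$, which gives an $E$ with $T\supset\mathsf E_7$. For $m=1$ this contradicts $T=\mathsf A_{N-1}$.
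\end{proof}

\section{Connected packings and Kleinian packings}\label{sClass}

We now turn to an arbitrary Apollonian packing $\cP$. Throughout this section, $X$ is the component of $e$ in the tangency graph of $\hA_\rho$.

\begin{lemma}\label{lSpread}
If $x\in\cP\cap\hA_\rho$, then every full cluster of $\cP$ that contains $x$ lies in $\hA_\rho$.
\end{lemma}

\begin{proof}
The cluster lies in $\hS$ by Lemma \ref{lE}(3). Use $\widehat\Gamma$ to move it to a cluster $e,f_2,\dots,f_\rho$, with $x$ going to $e$. The isotropic vectors $e+f_i\in\hL\cap\cC$ have pairwise products $-1$, so they are primitive. Now apply Lemma \ref{lNbr}.
\end{proof}

\begin{theorem}\label{tConn}
If $\cP$ has Property {\rm (f)}, then $N\leq9$ and $N\neq7$. If it also has {\rm (d$'$)}, then $\cP=\hA_\rho$.
\end{theorem}

\begin{proof}
By connectedness and Lemma \ref{lE}(3), $\cP\subset\hS$. Let $x\in\cP$. The plane $H_x$ misses the interior of $\widehat\cK$, and $x\circ D<0$ by (a). Hence $B_x\subset B_{\pi(x)}$ for a unique $\pi(x)\in\hA_\rho$. If $x$ and $x'$ are tangent, then $\pi(x)$ and $\pi(x')$ are equal or tangent. Therefore $\pi(\cP)\subset X$, and $X$ is dense. Theorem \ref{tHole} gives the restriction on $N$.

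If (d$'$) holds, then Lemma \ref{lSpread} and connectedness give $\cP\subset\hA_\rho$. Equality follows from (b).
\end{proof}

\begin{theorem}\label{tKlein}
If $\cP$ has Properties {\rm (g)} and {\rm (d$'$)}, then $N\leq9$. If also $N\neq7$, then $\cP=\hA_\rho$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group in (g). It permutes $\cP$, so it preserves the $\Z$-span $M$ of $\cP$. By Lemma \ref{lE}(3), $M$ contains $\Lambda$ with finite index.

The planes $H_x$ with $x\in\cP$ are the faces of the convex hull of the limit set, and their outer collars are disjoint. By (iv), the stabilizer $\Gamma_x$ has finite covolume on $H_x$. It therefore has finite index in $\cO^+(M\cap x^\perp)$, and every rational point $E$ on the hypersphere $x$ is a parabolic fixed point.

We claim that each such $E$ is a point of tangency. Put $E$ at infinity, so that $B_x$ is a half-space and $\Gamma_E$ acts by Euclidean isometries. If no other member of $\cP$ passes through $E$, then $\Gamma_E$ preserves $B_x$. By (iv), the limit set then lies within bounded distance of the boundary of $B_x$. So a distant half-space lies in another ball of $\cP$. That ball touches $B_x$ at $E$, a contradiction.

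Let $x\in\cP\cap\hA_\rho$. By the claim, (d$'$), and Lemma \ref{lSpread}, at each rational point of $x$ there is a tangent member of $\cP$, and the pair lies in a full cluster of $\hA_\rho$. These are all the neighbors of $x$ in $\hA_\rho$. Taking $x=e$, Theorem \ref{tCusp} gives $N\leq9$. By induction along paths, $X\subset\cP$. For $N\neq7$ we have $X=\hA_\rho$ by Theorem \ref{tLow}. This is dense, so $\cP=\hA_\rho$.
\end{proof}

\section{Packings in which every cluster extends}\label{sClusters}

\begin{theorem}\label{tReg}
For every $N\geq2$, there is an Apollonian packing with Property {\rm (d$''$)} whose symmetry group contains $\cO^+(L)$. For $N\leq7$, we may take $\A_\rho$.
\end{theorem}

The condition on $\cO^+(L)$ ensures that, as in the classical packings, the points of tangency are dense on every hypersphere.

\begin{proof}
By comparison of Gram determinants, each full cluster of $\A_\rho$ is a basis of $\Lambda$. So each bijection between two full clusters is induced by an element of $\Gamma_1$. Call a tangent pair of $\A_\rho$ {\it good} if it lies in a full cluster.

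We claim that any cluster containing a good pair lies in a full cluster. We may assume that the pair is $e_1,e_2$. By \eqref{layer}, the other members correspond to points of $\mathsf A_{N-1}$ whose differences are roots. Translate one of these points to $0$. The rest become roots $\epsilon_i-\epsilon_j$ with pairwise products $1$, where $\epsilon_1,\dots,\epsilon_N$ are orthonormal. Such roots all have the same $i$, or all have the same $j$. The set therefore extends to one with $N-1$ roots, which proves the claim. For $N\leq7$ all tangent pairs are good by Theorem \ref{tLow}, and we are done.

Let $N\geq8$. Let $X_0$ be the component of $e$ in the graph of good pairs, and let $G_0$ be its stabilizer in $\Gamma_1$. Note that $\cO^+(L)\subset G_0$. By Lemmas \ref{lNbr} and \ref{lCox}(2), every tangent pair in $X_0$ is good. By the claim, $X_0$ has Property (d$''$), with the symmetries taken from $G_0$. It remains to fill the holes of $X_0$ without creating clusters of a new kind.

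Let $\Omega$ be the complement of the closure of the union of the balls of $X_0$. It is nonempty by Theorem \ref{tHole}, and $G_0$ acts on it properly discontinuously. We run through a countable base of open subsets of $\Omega$. If the current set meets none of the closed balls chosen so far, we choose in it a closed ball $\overline{B_z}$, with $z\in\cS_1$, that is disjoint from its other images under $G_0$, and we add its whole orbit. This is possible by Theorem \ref{tAll}, applied near a point with trivial stabilizer. We obtain a $G_0$-invariant set $Y\subset\cS_1$ whose closed balls are disjoint and lie in $\Omega$, and for which $X_0\cup Y$ is dense.

Let $Z=\langle R_z:z\in Y\rangle$ and $\cP=ZX_0\subset\cS_1$. A nontrivial reduced word $R_{z_1}\cdots R_{z_l}$ sends the closed balls of $X_0$ into $B_{z_1}$. So distinct translates of $X_0$ under $Z$ neither overlap nor touch. This gives (a), and shows that each cluster of $\cP$ lies in a single translate. Since $G_0$ normalizes $Z$, the group $ZG_0$ preserves $\cP$, and (c), (d), and (d$''$) follow. Lemma \ref{lE} gives (e).

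Finally, suppose that $\cP$ misses a nonempty open set $O$. Take a nonempty open $O'$ whose closure lies in $O$. It meets some $B_z$ with $z\in Y$. The images under $R_z$ of the other balls of $X_0\cup Y$ are dense in $B_z$, so $O'$ meets a ball of $R_zY$ inside $B_z$. Continuing, we find a strictly decreasing sequence of balls from $\cS_1$, each of which meets $O'$ and contains a ball of $\cP$. Their diameters tend to $0$ by local finiteness, so one of them lies in $O$. This contradiction gives (b).
\end{proof}

\begin{lemma}\label{lNotReg}
For $N=8$ and $9$, the packing $\hA_\rho$ fails {\rm (d$''$)}.
\end{lemma}

\begin{proof}
Each sublattice $\mathsf A_j\subset\widehat T$ has a basis of roots with pairwise products $1$. By \eqref{layer}, Property (d$''$) would extend it to such a basis of a sublattice $\mathsf A_{N-1}\subset\widehat T$.

For $N=9$, the sublattice $\mathsf A_7\subset\mathsf E_7\subset\mathsf E_8$ has index $2$ in its primitive closure. For a primitive sublattice of $\mathsf A_8$, that index divides $[\mathsf E_8:\mathsf A_8]=3$.

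For $N=8$, the orthogonal complement of the standard $\mathsf A_5$ in $\mathsf A_7$ has determinant $48$, so its complement in $\mathsf E_7$ has determinant at least $12$. But $\mathsf E_7\supset\mathsf A_5\oplus\mathsf A_2$, and $\mathsf A_2$ has determinant $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{tReg}. In (2) and (3), the existence statements follow from Theorems \ref{tAll}, \ref{tLow}, and \ref{tReg}. The nonexistence and uniqueness statements follow from Theorems \ref{tConn} and \ref{tKlein} and Lemma \ref{lNotReg}. Part (4) is the case $m=1$ of Theorems \ref{tAll}, \ref{tLow}, \ref{tHole}, \ref{tCusp}, and \ref{tReg}.
\end{proof}

\section{Packings without Property (e) (an aside)}\label{sAside}

Property (e) is a strong assumption, so it is natural to ask whether it alone bounds the dimension. Call a packing {\it symmetric} if the transposition of each tangent pair preserves it. All the $\A^m_\rho$ are symmetric, as is any packing with (d$''$).

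\begin{theorem}\label{tSym}
Let $\cP$ be a symmetric configuration with Properties {\rm (a)}, {\rm (b)}, {\rm (c)}, and {\rm (f)}. Then $N\leq81$. If its curvatures are integers in at least one perspective, then it is an Apollonian packing, and so $N\in\{2,3,4,5,6,8,9\}$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lCox} to the tangency graph of $\cP$.

Suppose first that all curvatures are integers in the perspective $E$. The only nonzero proper subspaces invariant under permutations of the $e_i$ are $\R D$ and $D^\perp$. The group $W$ does not fix $D$, since $\cP=We$ is dense. Hence $WE$ spans $\R^{\rho-1,1}$. Every member of $\cP$ has integer product with $WE$, so $\cP$ spans a $W$-invariant lattice containing $\Lambda$ with finite index.

Let $v$ and $v'$ be differences of tangent pairs. Then $v\circ v'$ is rational, and $R_vR_{v'}$ has the integer trace $\rho-4+(v\circ v')^2/4$. So $v\circ v'$ is even. By connectedness, any two members of $\cP$ differ by a sum of such vectors. If $v=f-f'$, then $v\circ f=2$, so $v\circ x$ is even for all $x\in\cP$. Therefore $x\circ x'\equiv x\circ x=1\pmod2$ for all $x,x'\in\cP$. Lemma \ref{lE} gives (e), and the transitivity of $W$ gives (d).

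Now drop integrality and suppose that $N\geq82$. Put $n=40$ and $k=\rho-n\geq44$. We show that one edge of $\Pi$ at $D$ escapes to an open part of the boundary. (Edges at a finite vertex are also used in \cite{GZ26} to bound the dimension of Coxeter polytopes.) Define $p_\gamma$ by
\[
p_\gamma\circ e_i=-1\quad(i\leq k),\qquad p_\gamma\circ e_i=-\gamma\quad(i>k).
\]
By \eqref{descartes}, as $\gamma$ increases from $1$, this traces a ray from $D$ to a point $\xi\in\partial\cH$. The ray lies on every wall $v_j$ with $j\neq k$, and on the inner side of $v_k$.

Suppose that a wall $\beta$ other than the $v_j$ meets the closed ray. Put $t_i=-\frac12\beta\circ e_i$. By Lemma \ref{lCox}(1), $t_1\in\{0,1\}$. By (v), each jump $b_j=t_{j+1}-t_j=-\frac12\beta\circ v_j$ is nonnegative, and $b_j^2$ is $0$, $1$, $2$, or greater than $2.6$.

Split the indices into the blocks $i\leq k$ and $i>k$. Let $a$ and $a+\delta$ be the means of the $t_i$ on the two blocks. Let $V$ be the sum of the squared deviations of the $t_i$ from their block means. The projection of $\beta$ to the span of the $v_j$, $j\neq k$, has norm $2V$. All of these vectors lie in the positive semidefinite space $p_\gamma^\perp$ for some $\gamma$, so $V\leq2$. In particular, $0\leq a\leq t_1+\sqrt2<2.415$. Equation \eqref{descartes} for $\beta$ reads
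\begin{equation}\label{edge}
2N=N\sum_i t_i^2-\Big(\sum_i t_i\Big)^2=NV+n(k-2)\delta^2-4na\delta-2\rho a^2 .
\end{equation}

A jump $b$ inside a block of length $l\geq40$, at distance $h$ from the nearer end, contributes $b^2h(l-h)/l$ to $V$. The cross terms between different jumps are nonnegative. So the nonzero jumps inside the blocks consist of at most one jump with $b^2h\leq2$, or of two jumps with $b=h=1$.

If some $b_j\neq0$ has $|j-k|\leq2$, then $\delta\geq1-2/40=0.95$. The right side of \eqref{edge} then exceeds $24.4k-906$, which exceeds $2k+76=2N$ because $k\geq44$.

Otherwise, all nonzero jumps are near the two ends of the whole sequence. The description above then gives $\sum t_i^2-\frac1\rho(\sum t_i)^2\leq2$. Since $\sum t_i>0$ and $N<\rho$, this also contradicts \eqref{edge}.

So no other wall meets the closed ray. The products $\beta\circ e$ are bounded, so walls accumulate only on the hypersphere $e$, and $\xi\circ e=-1$. Hence a neighborhood of $\xi$ meets only the walls $v_j$ with $j\neq k$. The closure of $\Pi$ therefore contains a nonempty open subset of $\partial\cH$ outside $B_e$. By Lemma \ref{lCox}(3), this set meets no ball of $\cP$, contrary to (b).
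\end{proof}

\begin{remark}
We have not decided whether nonintegral packings as in Theorem \ref{tSym} exist for $N=7$ or $10\leq N\leq81$. Nor do we know whether connected Kleinian packings exist in all dimensions when both symmetry and (e) are dropped.
\end{remark}

\end{document}
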